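\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\wA}{\widetilde A}
\newcommand{\wB}{\widetilde B}
\newcommand{\wP}{\widetilde P}

\title{Short proofs of two theorems on subdirect sums of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Kochloukova and
Mart\'inez-P\'erez on subdirect sums of Lie algebras. These are the surjection
theorem for subdirect sums of free Lie algebras, which we obtain with no
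restriction on the ranks, and the 1-2-3 Theorem.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{KM} Kochloukova and Mart\'inez-P\'erez carried over to Lie algebras
two central results on subdirect products of groups. One draws structural
conclusions from a finiteness property of a subdirect sum of free Lie algebras.
The other, the 1-2-3 Theorem, is a criterion for a fibre sum to be finitely
presented. The purpose of this paper is to prove both results by shorter
arguments, which need only the Poincar\'e--Birkhoff--Witt (PBW) theorem and
basic homological algebra.

We work over an arbitrary field $K$ and write $\U(L)$ for the enveloping algebra
of a Lie algebra $L$. A module has type $FP_s$ if it admits a projective
resolution whose terms of degree at most $s$ are finitely generated, and $L$ has
type $FP_s$ if the trivial $\U(L)$-module $K$ does. We write
$$p_{i_1,\ldots,i_s}:L_1\oplus\ldots\oplus L_k\to
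L_{i_1}\oplus\ldots\oplus L_{i_s}$$
for the projection. A subalgebra $L\leq L_1\oplus\ldots\oplus L_k$ is a
subdirect sum if $p_i(L)=L_i$ for all $i$.

The first result is \cite[Theorem~A]{KM}. There the $F_i$ are required to be
finitely generated and non-abelian; our proof needs neither condition.

\medskip
{\bf Theorem A.} {\it Suppose that $F_1,\ldots,F_k$ are free Lie algebras and
that
$$L\leq F_1\oplus\ldots\oplus F_k$$
is a subdirect sum which meets every $F_i$ non-trivially. If $L$ has type
$FP_s$, where $s\geq 1$, then
$p_{i_1,\ldots,i_s}(L)=F_{i_1}\oplus\ldots\oplus F_{i_s}$ whenever
$1\leq i_1<\ldots<i_s\leq k$.}

\medskip
The corresponding result for limit groups, in which the image has finite index,
is due to Kochloukova \cite{Ko}. For Lie algebras the only earlier proof we know
is the one in \cite{KM}. It first settles the case $s=2$, using a lemma on
modules with finite dimensional first homology, a spectral sequence, the
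Shirshov--Witt theorem and a theorem of B.~Baumslag \cite{Ba} on ideals of free
Lie algebras. That case yields an ideal $N\subseteq L$ with nilpotent quotient.
The module $H_s(N,K)$ is then studied by means of the Noetherian property and
Ore localisation.

From \cite{KM} we keep the idea of looking at $H_s(N,K)$ through the K\"unneth
formula and of concluding with the PBW theorem. The new point is that one need
not prove that $H_s(N,K)$ is finitely generated over $\U(L)$. It is enough to
place it \emph{inside} a finitely generated $\U(L)$-submodule of a suitable free
module, and a comparison of two resolutions does this. No nilpotent quotient is
needed, so all the other ingredients listed above drop out and all values of $s$
are treated at once. We also recover \cite[Theorem~B]{KM}, without a separate
discussion of abelian summands.

\medskip
{\bf Theorem B.} {\it A subalgebra of type $FP_k$ of a direct sum of $k$ free
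Lie algebras is isomorphic to a direct sum of at most $k$ free Lie algebras.}

\medskip
For groups, results of this kind go back to Baumslag and Roseblade \cite{BR} and
to Bridson, Howie, Miller and Short \cite{BHMS1}, \cite{BHMS2}.

We turn to fibre sums. Two short exact sequences of Lie algebras
\begin{equation}\label{two}
A\mono L_1\overset{\pi_1}{\epi}Q,\qquad B\mono L_2\overset{\pi_2}{\epi}Q
\end{equation}
determine the fibre sum
$$P=\{(h_1,h_2)\in L_1\oplus L_2\mid \pi_1(h_1)=\pi_2(h_2)\}.$$
The next result is \cite[Theorem~C]{KM}, with both of its alternative
hypotheses.

\medskip
{\bf Theorem C.} {\it In \eqref{two}, let $A$ be finitely generated and let
$L_1$ and $L_2$ be finitely presented. Then $P$ is finitely presented in each of
the following cases:
\begin{itemize}
\item[a)] $Q$ has type $FP_3$;
\item[b)] the $\U(Q)$-module $H_2(A,K)$ is finitely generated.
\end{itemize}}

\medskip
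The 1-2-3 Theorem for groups was proved by Baumslag, Bridson, Miller and Short
\cite{BBMS} when the two sequences coincide, and in general by Dison \cite{Di}
and by Bridson, Howie, Miller and Short \cite{BHMS3}. Cohen and Shusterman
\cite{CS} have recently proved the higher dimensional version conjectured by
Kuckuck \cite{Ku}; for finite presentability they appeal to the 1-2-3 Theorem.

Here too the only earlier proof for Lie algebras that we know is in \cite{KM},
and we follow its plan. One covers $P$ by a finitely presented Lie algebra in
which the preimages of $A$ and $B$ commute, a device that originates in
\cite{BBMS}, and one controls the kernel as the kernel of a central extension.
In \cite{KM} this involves a reduction to the case of free $L_2$, a lifting of a
free basis of $B$, two inductive commutator calculations and two different
central extensions, one for a) and one for b). We build the cover directly from
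a generating set of $P$, for any $L_2$, and use a single central extension, that
of $A$. A routine dimension shift shows that a) implies b).

A few more lines give the homological version \cite[Theorem~E]{KM}, whose
counterpart for groups is due to Kochloukova and Lima \cite{KL}.

\medskip
{\bf Theorem D.} {\it In \eqref{two}, let $A$ be finitely generated, let $L_1$
and $L_2$ have type $FP_2$ and let $Q$ be finitely presented. If a) or b) holds,
then $P$ has type $FP_2$.}

\section{Preliminaries on Lie algebras}

Everything in this section is standard. Theorem A uses only Section
\ref{homology}. Modules are left modules, and $L^{ab}=L/[L,L]=H_1(L,K)$.

\subsection{Resolutions and homology}\label{homology}
A general reference is \cite[Chapter~7]{We}. The PBW theorem says that the
ordered monomials in a totally ordered basis of $L$ form a basis of $\U(L)$.
Thus the graded algebra associated with the degree filtration of $\U(L)$ is a
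commutative polynomial ring, and $\U(L)$ is free over $\U(S)$ for every
subalgebra $S$.

For an ideal $N$ of $L$ and a $\U(L)$-module $V$ put $V_N=V/NV$, so that
$\U(L)_N=\U(L/N)$. A projective resolution $\mathcal E$ of $K$ over $\U(L)$ is
also one over $\U(N)$. Hence $\mathcal E_N$ is a complex of projective
$\U(L/N)$-modules with homology $H_*(N,K)$. The resulting action of $L$ on
$H_*(N,K)$ is the one induced by the adjoint action on $N$.

If $F$ is the free Lie algebra on a set $X$, then $\U(F)$ is the free
associative algebra on $X$, and there is a free resolution
\begin{equation}\label{free}
0\to\bigoplus_{x\in X}\U(F)x\to\U(F)\to K\to 0.
\end{equation}
Finally, $\U(L_1\oplus L_2)=\U(L_1)\otimes_K\U(L_2)$, and the tensor product of
free resolutions of $K$ over $\U(L_1)$ and $\U(L_2)$ is a free resolution over
$\U(L_1\oplus L_2)$. This gives the K\"unneth formula
$H_*(L_1\oplus L_2,K)\simeq H_*(L_1,K)\otimes_K H_*(L_2,K)$.

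\subsection{Central extensions}
We need one piece of the five term exact sequence. We include the proof in order
to display the module structure.

\begin{lemma}\label{central}
Let $\Delta\subseteq\wA$ be ideals of a Lie algebra $G$ with $[\Delta,\wA]=0$,
and put $A=\wA/\Delta$. Then the $\U(G)$-module $\Delta\cap[\wA,\wA]$ is a
quotient of $H_2(A,K)$.
\end{lemma}

\begin{proof}
Compute $H_2(A,K)$ from the Chevalley--Eilenberg complex
$\Lambda^3A\to\Lambda^2A\to A$. Since $\Delta$ is central in $\wA$, the bracket
of $\wA$ induces a surjection $\beta:\Lambda^2A\to[\wA,\wA]$. By the Jacobi
identity $\beta$ is $\U(G)$-linear and vanishes on boundaries. The cycles are
exactly the elements of $\beta^{-1}(\Delta)$.
\end{proof}

\subsection{Finiteness properties}\label{finiteness}

\begin{lemma}\label{FP}
Let $Q$ be a Lie algebra and $n\geq 0$.
\begin{itemize}
\item[i)] {\rm(\cite[Proposition~1.4]{Bi})} If $V'\mono V\epi V''$ is a short
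exact sequence of $\U(Q)$-modules with $V$ of type $FP_n$ and $V''$ of type
$FP_{n+1}$, then $V'$ has type $FP_n$.
\item[ii)] If $Q$ has type $FP_n$, then so does every finite dimensional
$\U(Q)$-module $V$.
\end{itemize}
\end{lemma}

Part i) holds over any ring. For ii), tensor a resolution of $K$ with $V$, using
the diagonal action. The module $\U(Q)\otimes_K V$ is free of rank $\dim V$,
because the map $u\otimes v\mapsto u\cdot(1\otimes v)$ induces the identity on
the associated graded space.

Now let $L=F/R$ with $F$ free on a finite set $X$. Whatever the choice of $F$
and $R$, the Lie algebra $L$ is finitely presented if and only if $R$ is
finitely generated as an ideal. Applying $(-)_R$ to \eqref{free} gives an exact
sequence
$$0\to R^{ab}\to\U(L)^{|X|}\to\U(L)\to K\to 0.$$
Thus $L$ has type $FP_1$, and by Lemma \ref{FP} i) it has type $FP_2$ if and
only if $R^{ab}$ is a finitely generated module. In particular, finitely
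presented Lie algebras have type $FP_2$.

\section{Submodules of free modules over enveloping algebras}

The following consequence of the PBW theorem is the only lemma needed for
Theorem A.

\begin{lemma}\label{PBW}
Let $S$ be a subalgebra of a Lie algebra $Q$ and let $W$ be a free
$\U(Q)$-module. Suppose that
$$0\neq V\subseteq M\subseteq W,$$
where $V$ is a $\U(Q)$-submodule and $M$ is a finitely generated
$\U(S)$-submodule. Then $S=Q$.
\end{lemma}

\begin{proof}
After projecting to a coordinate on which $V$ is non-zero, we may take
$W=\U(Q)$. Suppose that there is $x\in Q\smallsetminus S$. Extend a basis of $S$
to a basis of $Q$ containing $x$, and order it so that the basis of $S$ comes
first. Then $\U(Q)=\bigoplus_m\U(S)m$, where $m$ runs over the ordered monomials
in the basis elements outside $S$. Being finitely generated, $M$ lies in the sum
of finitely many of these summands. So there is a bound on the exponent of $x$
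in the ordered monomials that occur in elements of $M$.

Take $0\neq v\in V$. In the associated graded polynomial ring, the leading form
of $x^nv$ is $x^n$ times the leading form of $v$. Hence $x$ has exponent at
least $n$ in some ordered monomial that occurs in $x^nv$. As
$x^nv\in V\subseteq M$ for every $n$, this is a contradiction.
\end{proof}

\section{Subdirect sums of free Lie algebras}

Here we prove Theorems A and B. After renumbering the summands, Theorem A is
contained in the following statement.

\begin{theorem}\label{projection}
Let $1\leq s\leq k$ and let $L\leq F_1\oplus\ldots\oplus F_k$ be a subdirect sum
of type $FP_s$. Suppose that $F_i$ is free and $L\cap F_i\neq 0$ for
$1\leq i\leq s$. Then the projection $p:L\to D=F_1\oplus\ldots\oplus F_s$ is
surjective.
\end{theorem}

\begin{proof}
For $i\leq s$ put $N_i=L\cap F_i$. This is an ideal of $L$, and also of $F_i$
because $p_i(L)=F_i$. Thus $N=N_1\oplus\ldots\oplus N_s$ is an ideal of both $L$
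and $D$, and $p$ is the identity on $N$. We have $N_i\neq[N_i,N_i]$, since
otherwise $N_i$ would lie in the intersection of the lower central series of
$F_i$, which is zero. By the K\"unneth formula,
\begin{equation}\label{nonzero}
H_s(N,K)\supseteq N_1^{ab}\otimes_K\ldots\otimes_K N_s^{ab}\neq 0.
\end{equation}

Let $\mathcal C$ be the tensor product of the resolutions \eqref{free} for
$F_1,\ldots,F_s$. It is a free resolution of $K$ over $\U(D)$ with $C_{s+1}=0$.
Let $\mathcal E$ be a projective resolution of $K$ over $\U(L)$ with $E_s$
finitely generated. Let $L$ act on $\mathcal C$ through $p$. The comparison
theorem \cite[Theorem~2.2.6]{We} lifts the identity of $K$ to a $\U(L)$-linear
chain map $f:\mathcal E\to\mathcal C$. Over $\U(N)$ both complexes are
projective resolutions of $K$, so $f$ is a homotopy equivalence over $\U(N)$.
Therefore
$$f_N:\mathcal E_N\to\mathcal C_N$$
induces an isomorphism in homology.

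The complex $\mathcal C_N$ has no non-zero boundaries in degree $s$. Hence
$V=H_s(\mathcal C_N)$ is a submodule of the free $\U(D/N)$-module $(C_s)_N$, and
every element of $V$ is the image under $f_N$ of a cycle. Together with
\eqref{nonzero} this gives
$$0\neq V\subseteq f_N\big((E_s)_N\big)\subseteq (C_s)_N.$$
The module $f_N\big((E_s)_N\big)$ is finitely generated over $\U(L)$, and $L$
acts on it through $p(L)/N$. Lemma \ref{PBW} gives $p(L)/N=D/N$, that is,
$p(L)=D$.
\end{proof}

\begin{remark}
The last two paragraphs apply to any homomorphism $p:L\to D$ such that $L$ has
type $FP_s$, the module $K$ has a free resolution of length $s$ over $\U(D)$,
and $p$ maps an ideal $N$ with $H_s(N,K)\neq0$ isomorphically onto an ideal of
$D$. For $s=1$ they show that a finitely generated subalgebra of a free Lie
algebra which contains a non-zero ideal is the whole algebra. This is the Lie
analogue of a theorem of Karrass and Solitar \cite{KS}, and it includes the
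result of \cite{Ba} on which \cite{KM} relies. In that case the inclusion
$V\subseteq(C_1)_N$ is the Lie form of the classical Magnus embedding of the
relation module.
\end{remark}

\begin{corollary}
If $F_1,\ldots,F_k$ are free Lie algebras and $L\leq F_1\oplus\ldots\oplus F_k$
has type $FP_k$, then $L\simeq\bigoplus_{j\in J}p_j(L)$ for some
$J\subseteq\{1,\ldots,k\}$, and each $p_j(L)$ is free.
\end{corollary}

\begin{proof}
Subalgebras of free Lie algebras are free \cite{Sh}, \cite{Wi}, so we may assume
that $F_i=p_i(L)$ for all $i$, and also that $L\neq0$. Choose a minimal $J$ such
that the projection of $L$ to $\bigoplus_{j\in J}F_j$ is injective. By
minimality the image meets each $F_j$, $j\in J$, non-trivially. Apply Theorem
\ref{projection} to this image with $s=|J|$.
\end{proof}

\section{The 1-2-3 Theorem for Lie algebras}

Theorem C is the combination of the two results of this section. The first shows
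that a) implies b), and the second deals with b).

\begin{lemma}\label{shift}
Let $A\mono L_1\epi Q$ be a short exact sequence of Lie algebras with $A$
finitely generated, $L_1$ of type $FP_2$ and $Q$ of type $FP_3$. Then $H_2(A,K)$
is a finitely generated $\U(Q)$-module.
\end{lemma}

\begin{proof}
Take a projective resolution $\mathcal E$ of $K$ over $\U(L_1)$ that is finitely
generated in degrees at most $2$, and put $(\mathcal C,d)=\mathcal E_A$. Then
$C_0,C_1,C_2$ are finitely generated projective $\U(Q)$-modules, and we have
short exact sequences
\begin{align*}
\im d_1&\mono C_0\epi K, & \Ker d_1&\mono C_1\epi\im d_1,\\
\im d_2&\mono\Ker d_1\epi A^{ab}, & \Ker d_2&\mono C_2\epi\im d_2.
\end{align*}
The modules $K$ and $A^{ab}$ have type $FP_3$ by Lemma \ref{FP} ii). Applying
Lemma \ref{FP} i) to the four sequences in turn, we find that $\im d_1$ has type
$FP_2$, that $\Ker d_1$ and $\im d_2$ have type $FP_1$, and that $\Ker d_2$ is
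finitely generated. So is its quotient $H_2(A,K)$.
\end{proof}

\begin{theorem}\label{123}
In \eqref{two}, let $A$ be finitely generated, let $L_1$ and $L_2$ be finitely
presented and let $H_2(A,K)$ be finitely generated over $\U(Q)$. Then the fibre
sum $P$ is finitely presented.
\end{theorem}

\begin{proof}
Identify $A$ and $B$ with the ideals $A\oplus0$ and $0\oplus B$ of $P$. Then
$$[A,B]=0,\qquad P/A\simeq L_2,\qquad P/B\simeq L_1.$$
As $A$ and $P/A$ are finitely generated, there is an epimorphism $\rho:F\epi P$,
where $F$ is free on a finite set $X$ and $\rho(Y)$ generates the Lie algebra
$A$ for some $Y\subseteq X$. As $L_2$ and $L_1$ are finitely presented,
$\rho^{-1}(A)$ and $\rho^{-1}(B)$ are generated as ideals of $F$ by finite sets
$T_A$ and $T_B$. Put
$$T=T_A\cup\{[x,y]\mid x\in X,\ y\in Y\}.$$
For $t\in T$ we have $\rho(t)\in A$, so $\rho(t)=\rho(w_t)$ for some $w_t$ in
the subalgebra generated by $Y$. Consider the finitely presented Lie algebra
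\begin{equation}\label{cover}
\wP=\big\langle X\ \big|\ t=w_t\ \ (t\in T),\quad
[z,y]=0\ \ (z\in T_B,\ y\in Y)\big\rangle.
\end{equation}
Its relations hold in $P$, so $\rho$ induces an epimorphism $\wP\epi P$. Let
$\Delta$ be the kernel and let $\wA$ and $\wB$ be the preimages of $A$ and $B$.
Both preimages contain $\Delta$, and they are generated as ideals of $\wP$ by
the images of $T_A$ and $T_B$ respectively.

\medskip
{\bf Claim.} {\it The Lie algebra $\wA$ is generated by $Y$, and
$[\Delta,\wA]=0$.}

\medskip
The relations $[x,y]=w_{[x,y]}$ show that the subalgebra of $\wP$ generated by
$Y$ is normalised by $X$, and so is an ideal. It lies in $\wA$ and it contains
$t=w_t$ for all $t\in T_A$, so it equals $\wA$. The remaining relations now say
that $T_B$ centralises $\wA$. The centraliser of an ideal is an ideal, so $\wB$
centralises $\wA$. As $\Delta\subseteq\wB$, the claim follows.

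\medskip
The Lie algebra $\wP$ acts on $H_2(A,K)$ through its quotient $Q$. By the claim
and Lemma \ref{central}, $\Delta\cap[\wA,\wA]$ is therefore a finitely generated
$\U(\wP)$-module. The quotient $\Delta/(\Delta\cap[\wA,\wA])$ embeds in
$\wA^{ab}$, which has dimension at most $|Y|$. Hence $\Delta$ is finitely
generated as an ideal of $\wP$, and $P\simeq\wP/\Delta$ is finitely presented.
\end{proof}

\section{On the homological 1-2-3 Theorem for Lie algebras}

By Lemma \ref{shift}, Theorem D reduces to the following result.

\begin{theorem}
In \eqref{two}, let $A$ be finitely generated, let $L_1$ and $L_2$ have type
$FP_2$, let $Q$ be finitely presented and let $H_2(A,K)$ be finitely generated
over $\U(Q)$. Then $P$ has type $FP_2$.
\end{theorem}

\begin{proof}
The augmentation ideal of $\U(L_2)$ is finitely generated, so it equals
$\U(L_2)S$ for some finitely generated subalgebra $S$ of $L_2$, and the PBW
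theorem forces $S=L_2$. We can therefore choose $F$, $X$, $Y$ and $\rho$ as in
the proof of Theorem \ref{123}. Put $R=\Ker\rho$.

Since $Q$ is finitely presented, $B$ is finitely generated as an ideal of $L_2$,
and hence as an ideal of $P$. The ideal $A$ of $P$ is finitely generated too.
Let $I$ be either $\rho^{-1}(A)$ or $\rho^{-1}(B)$. As $F/I$ has type $FP_2$,
the module $I^{ab}$ is finitely generated. So there is a finitely generated
ideal $I_0$ of $F$ with $I=I_0+R$ and $I=I_0+[I,I]$. Substituting the first
equality in the second gives
$$I=I_0+[R,R].$$
Thus there are finite sets $T_A$ and $T_B$ which generate $\rho^{-1}(A)$ and
$\rho^{-1}(B)$ as ideals modulo $[R,R]$.

Define $\wP$ by imposing the finitely many relations of \eqref{cover} on
$F/[R,R]$ in place of $F$. The argument following \eqref{cover} shows, without
change, that the kernel $\Delta$ of $\wP\epi P$ is finitely generated as an
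ideal. Now $\Delta$ is the quotient of $R^{ab}$ by a finitely generated
submodule. Hence $R^{ab}$ is a finitely generated module, and $P$ has type
$FP_2$ by Section \ref{finiteness}.
\end{proof}

\end{document}
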